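\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,url}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\mff}{\mathfrak{f}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfr}{\mathfrak{r}}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
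\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Disc}{Disc}

\begin{document}
\title[A Short Proof of the Cohen--Thorne Formula]
{A Short Proof of the Cohen--Thorne Formula for Quartic Fields with Given Resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohen and Thorne expressed the Dirichlet series of the quartic fields with a
given cubic resolvent as a finite sum of Euler products, with factors at $2$
given by $29$ table entries. We prove their theorem in full from the basic
facts of class field theory. The global step is one application of
orthogonality on a Selmer group. The tables are the values of a two-line
formula, which comes from the Hilbert symbol on a group of order four.
\end{abstract}

\maketitle

\section{Introduction}

Cyclic cubic fields correspond to pairs of conjugate cubic Dirichlet
characters, and a Dirichlet character can be chosen one prime at a time. This
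gives Cohn's formula \cite{Cohn}
\[
1+2\sum_{K\text{ cyclic cubic}}\frac1{\Disc(K)^{s}}
=\Bigl(1+\frac2{3^{4s}}\Bigr)\prod_{p\equiv1\ (\mathrm{mod}\ 3)}
\Bigl(1+\frac2{p^{2s}}\Bigr).
\]
Building on work of Cohen, Diaz y Diaz, and Olivier summarized in \cite{Coh},
Cohen and Thorne \cite{CT} found an equally explicit formula for the $A_4$ or
$S_4$-quartic fields with a fixed cubic resolvent. Our purpose is to show that
it can be proved in much the same way as Cohn's.

We keep the notation of \cite{CT}. Fix a cubic field $k$ with $r_1$ real and
$r_2$ complex places, and put $a(k)=|\operatorname{Aut}(k)|\in\{1,3\}$.

\begin{definition}
Write $\FF(k)$ for the set of quartic fields $K$, up to isomorphism, with cubic
resolvent $k$. Define $f(K)>0$ by $\Disc(K)=\Disc(k)f(K)^2$, and put
\[
\Phi_k(s)=\frac1{a(k)}+\sum_{K\in\FF(k)}\frac1{f(K)^s}.
\]
\end{definition}

\begin{definition}
Let $\LL(k)$ consist of the totally real members of $\FF(k)$ if $r_2=0$, and of
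all of $\FF(k)$ if $r_2=1$. Put $\LL(k,n^2)=\{L\in\LL(k):f(L)=n\}$. The set
$\LL_2(k)$ consists of those $L\in\LL(k)$ for which
\begin{equation}\label{eq:L2}
f(L)\in\{1,2,4\},\quad\text{or}\quad
f(L)=8\text{ and $2$ is totally ramified in $L$.}
\end{equation}
\end{definition}

A splitting type lists the residue degrees of the primes above $p$, with the
ramification indices as exponents. For the prime $2$ in $k$, the type $(1^21)$
carries the residue of $\Disc(k)$ modulo $8$ as a subscript.

\begin{definition}
For $L\in\FF(k)$, the number $\om_L(p)$ depends on the type of $p$ in $L$. It is
$3$ for $(1111)$; it is $1$ for $(211)$ and $(1^211)$; it is $-1$ for $(4)$,
$(22)$ and $(21^2)$; and it is $0$ for all other types.
\end{definition}

\begin{theorem}[{Cohen--Thorne \cite[Theorem 1.4]{CT}}]\label{thm:main}
Let $k$ be any cubic field.
\begin{enumerate}
\item With all products taken over odd primes,
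\begin{align*}
2^{r_2}\Phi_k(s)={}&\frac{M_1(s)}{a(k)}
\prod_{p\text{ is $(21)$ or $(1^21)$ in }k}\Bigl(1+\frac1{p^s}\Bigr)
\prod_{p\text{ is $(111)$ in }k}\Bigl(1+\frac3{p^s}\Bigr)\\
&+\sum_{L\in\LL_2(k)}M_{2,L}(s)\prod_{p}\Bigl(1+\frac{\om_L(p)}{p^s}\Bigr).
\end{align*}
Every $L\in\LL_2(k)$ falls under a row of Table~\ref{tab}, which gives
$M_{2,L}(s)$. The factor $M_1(s)$ is the last entry in the first row of the
block belonging to $k$.
\item When $k$ is cyclic, again with products over odd primes,
\[
\Phi_k(s)=\frac{M_1(s)}3\prod_{p\text{ is $(111)$ in }k}\Bigl(1+\frac3{p^s}\Bigr)
+\sum_{L\in\LL(k,1)}M_{2,L}(s)\prod_{p\text{ is $(111)$ in }k}
\Bigl(1+\frac{\om_L(p)}{p^s}\Bigr).
\]
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.12}
$\begin{array}{|c|c||c|c|r||l|}
\hline
2\text{ in }k & P & 2\text{ in }L & n^2 & w & M_{2,L}(s)\\
\hline\hline
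(3) & 3x^3 & (31) & 1 & 0 & 1+3x^3\\
 & & (1^4) & 64 & 0 & 1-x^3\\
\hline
(21) & x^2+2x^3 & (211) & 1 & 1 & 1+x^2+4x^3+2x^4\\
 & & (4) & 1 & -1 & 1+x^2-2x^4\\
 & & (1^21^2) & 16 & 1 & 1+x^2-2x^4\\
 & & (2^2) & 16 & -1 & 1+x^2-4x^3+2x^4\\
 & & (1^4) & 64 & 0 & 1-x^2\\
\hline
(111) & 3x^2 & (1111) & 1 & 3 & 1+3x^2+6x^3+6x^4\\
 & & (22) & 1 & -1 & 1+3x^2-2x^3-2x^4\\
 & & (1^21^2) & 16 & 1 & 1-x^2+2x^3-2x^4\\
 & & (2^2) & 16 & -1 & 1-x^2-2x^3+2x^4\\
\hline
(1^21)_0 & x+2x^3 & (1^211) & 1 & 1 & 1+x+2x^3+4x^4\\
 & & (21^2) & 1 & -1 & 1+x+2x^3-4x^4\\
 & & (1^21^2) & 4 & 0 & 1+x-2x^3\\
 & & (1^4) & 64 & 0 & 1-x\\
\hline
(1^21)_4 & x+2x^2 & (1^211) & 1 & 1 & 1+x+2x^2+4x^4\\
 & & (21^2) & 1 & -1 & 1+x+2x^2-4x^4\\
 & & (2^2) & 4 & 0 & 1+x-2x^2\\
 & & (1^21^2)\text{ or }(2^2) & 16 & 0 & 1-x\\
\hline
(1^3) & x+2x^3 & (1^31) & 1 & 0 & 1+x+2x^3\\
 & & (1^4) & 4 & 0 & 1+x-2x^3\\
 & & (1^4) & 64 & 0 & 1-x\\
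\hline
\end{array}$
\medskip
\caption{The Euler factors at $2$, with $x=2^{-s}$ and $n=f(L)$.}\label{tab}
\end{table}

We have added the columns $P$ and $w$ to the tables of \cite{CT}. With $c=3$ if
$2$ is unramified in $k$ and $c=4$ otherwise, every entry of the last column is
\begin{equation}\label{eq:M}
M=\begin{cases}
1+P+2w(x^c+x^4)&\text{if }n=1,\\
1+2n^{-s}-P+2w(x^c-x^4)&\text{if }n>1.
\end{cases}
\end{equation}
It is in this form that we obtain the factor at $2$.

The proof in \cite{CT}, the only proof of the full theorem known to us,
enumerates quadratic extensions of $k$ through Kummer generators. M\"obius
inversion then produces characters of a modified ray class group for each ideal
dividing $2$, and these groups have to be compared with each other and with
quartic fields, case by case. This uses a classification of splitting types
proved partly in a separate note, a database of local fields, and the
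Armitage--Fr\"ohlich theorem. We enumerate the same extensions through their
characters on the unit id\`eles. The sum over $\LL_2(k)$ then appears at once,
each Euler factor is a purely local sum, and none of these tools is needed.

\begin{remarks}
Several ingredients come from earlier work.
\begin{itemize}
\item The parametrization in Section~\ref{sec:param} goes back to Heilbronn
\cite{Hei} and Baily \cite{Bai}. The results of Section~\ref{sec:split} are in
\cite{CT}, as is the idea of reading splitting types from a relation between
zeta functions.
\item Counting id\`ele class characters by their local components is the method
of Wright \cite{Wri} and Wood \cite{Woo}. Alberts and O'Dorney \cite{AO} prove a
Poisson formula for any finite Galois module by Poitou--Tate duality.
Theorem~\ref{thm:global} is an elementary instance of their decomposition into
Euler products; the general formula leaves the factor at $2$ unevaluated.
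\item O'Dorney \cite{OD} applies local Fourier analysis to quartic rings with a
fixed resolvent, and the characters \eqref{eq:psi} occur there. Yuan
\cite[Section 3]{Yuan} writes $M_1(s)$ as a local mass and evaluates it by
enumerating square classes, while relying on \cite{CT} for the full series.
\item The order of the Selmer group in Section~\ref{sec:global} is due to Hecke;
see \cite{Lem}. The Hilbert pairing on units modulo $4$, and the isotropy
argument in Proposition~\ref{prop:cyclic}, are familiar from proofs of the
Armitage--Fr\"ohlich theorem; see Dummit and Voight \cite{DV}.
\end{itemize}
Our contribution is the uniform local computation leading to \eqref{eq:M}, and
the deduction from it of the rest of the theorem.
\end{remarks}

\noindent{\bf Outline of the paper.}
Section~\ref{sec:param} passes from quartic fields to quadratic characters, and
Section~\ref{sec:global} writes $\Phi_k(s)$ as a finite sum of Euler products.
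Their factors are computed in Section~\ref{sec:local} and related to quartic
fields in Section~\ref{sec:split}. Section~\ref{sec:proof} completes the proof.
The last two sections give the version with signatures and an example.

\section{Quartic Fields and Quadratic Characters}\label{sec:param}

\subsection{Notation and standard facts}
Let $k_p=k\otimes\Q_p=\prod_{\p\mid p}k_\p$ and $U_p=(\Z_k\otimes\Z_p)^*$. Let
$J$ be the id\`ele group of $k$ and $U=\prod_pU_p\subset J$. All norms to $\Q$
or $\Q_p$ are written $\N$. A \emph{quadratic character} is a continuous
homomorphism to $\{\pm1\}$, possibly trivial. For a quadratic character $\psi$
of $J$, $U$ or $U_p$, let $\mff(\psi)$ be the finite part of its conductor, and
put
\[
f(\psi)=\N(\mff(\psi))^{1/2}.
\]
Write $(\ ,\ )_p$ for the product of the quadratic Hilbert symbols
$(\ ,\ )_\p$ over $\p\mid p$. We use the following textbook facts
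\cite[Chapters IV--VII]{Neu}.

\begin{itemize}
\item[(A)] The Hilbert symbol is a nondegenerate symmetric pairing on
$k_p^*/k_p^{*2}$. It satisfies $(\ga,\ga)_p=(-1,\ga)_p$, and
$(t,\ga)_p=(t,\N\ga)_{\Q_p}$ for $t\in\Q_p^*$.
\item[(B)] Over any number field, $\be\mapsto\chi_\be=\prod_v(\,\cdot\,,\be)_v$
identifies square classes with quadratic id\`ele class characters. As usual,
$\chi_\be(\p)$ is $1$, $-1$ or $0$ according as $\p$ is split, inert or ramified
on adjoining $\sqrt\be$. In the first two cases it is the value of $\chi_\be$
on a uniformizer at $\p$.
\item[(C)] The conductor of $(\,\cdot\,,\ga)_\p$ is the discriminant of
$k_\p(\sqrt\ga)/k_\p$. So it is $4\p$ when $v_\p(\ga)$ is odd, and the square of
a divisor of $2$ when $v_\p(\ga)$ is even. (Take $v_\p(\ga)\in\{0,1\}$. Then
$y^2-\ga$ has discriminant $4\ga$, and is Eisenstein in the odd case.)
\item[(D)] If $\chi$ is a Galois character of a number field $F$, the
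representation induced to $\Q$ has the same $L$-function as $\chi$, prime by
prime, and has conductor $|\Disc(F)|\,\N(\mff(\chi))$.
\end{itemize}

\subsection{The parametrization}
Let $H\subset k^*/k^{*2}$ be the group of classes whose norm is a square.

\begin{proposition}\label{prop:param}
There is an $a(k)$-to-$1$ map $\be\mapsto L_\be$ from $H\setminus\{1\}$ onto
$\FF(k)$. We have $f(L_\be)=f(\chi_\be)$, and $L_\be\in\LL(k)$ if and only if
$\be$ is totally positive. For every prime $p$,
\begin{equation}\label{eq:artin}
\prod_{\mathfrak P\mid p\text{ in }L_\be}(1-T^{\deg\mathfrak P})
=(1-T)\prod_{\p\mid p\text{ in }k}\bigl(1-\chi_\be(\p)T^{\deg\p}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
In the group $\{\pm1\}^3\rtimes S_3$ of signed permutation matrices, let
$W=V\rtimes S_3$ consist of those with an even number of entries $-1$. It
permutes the four vectors in $\{\pm1\}^3$ whose entries have product $1$. This
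identifies $W$ with $S_4$, and $W\to S_3$ with the map defining the cubic
resolvent. The four vectors span $\R^3$ and have sum zero, so the permutation
representation of $S_4$ is $1\oplus\R^3$.

Let $G=\Gal(\overline\Q/\Q)$ act on the embeddings of $k$ through
$\bar\rho:G\to S_3$. Classes $\be\in k^*/k^{*2}$ correspond to quadratic \'etale
$k$-algebras, hence to double covers of this $G$-set, hence to lifts
$\rho_\be:G\to\{\pm1\}^3\rtimes S_3$ of $\bar\rho$ up to conjugation by
$\{\pm1\}^3$. As $-1$ is central, this is the same as conjugation by $V$.
Concretely, $\rho_\be$ is the action on square roots of the three conjugates of
$\be$, and it is induced from $\chi_\be$. Its image lies in $W$ exactly when the
product of these roots is rational, that is, when $\be\in H$.

Let $\be\in H$. Since $\bar\rho(G)$ contains a $3$-cycle, $\rho_\be(G)\cap V$ is
$V$ or trivial. It is trivial exactly when $\sqrt\be$ lies in the Galois closure
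$k(\sqrt D)$, where $D=\Disc(k)$, that is, when $\be$ is the class of $1$ or
$D$. Since $\N(D)=D^3$, this means $\be=1$. Thus $H\setminus\{1\}$ corresponds
to the $V$-conjugacy classes of lifts to $W$ with image $A_4$ or $S_4$.

Such a lift is the action of $G$ on the embeddings of a field
$L_\be\in\FF(k)$, and every field in $\FF(k)$ arises. Two lifts give the same
field when they are $W$-conjugate, necessarily by an element whose image in
$S_3$ centralizes $\bar\rho(G)$. These elements form a group of order $4a(k)$,
which acts freely on our lifts because $A_4$ has trivial centralizer in $S_4$.
So each field comes from $a(k)$ classes $\be$.

The permutation representation of $L_\be$ is $1\oplus\rho_\be$, so (D) gives
$f(L_\be)=f(\chi_\be)$ and \eqref{eq:artin}. If $r_2=0$, the conditions that
$L_\be$ be totally real and that $\be$ be totally positive both say that
$\rho_\be$ kills complex conjugation. If $r_2=1$, every $\be\in H$ is positive
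at the real place.
\end{proof}

\section{A Finite Sum of Euler Products}\label{sec:global}

Let $S\subset k^*/k^{*2}$ be the Selmer group of classes with even valuation at
every prime, and let $S^+$ be its subgroup of totally positive classes. The norm
of an element of $S$ is a square up to sign, so $S^+\subset H$.

Let $X_p$ be the group of quadratic characters of $U_p$ which are trivial on
$\Z_p^*$. In $k_p^*$, a class $\be\in S$ is represented by a unit, unique modulo
$U_p^2$. So $\psi(\be)$ makes sense for any quadratic character $\psi$ of $U_p$
or $U$, and we define
\[
E_p(\be,s)=\sum_{\psi\in X_p}\frac{\psi(\be)}{f(\psi)^s}.
\]

\begin{theorem}\label{thm:global}
We have
$\displaystyle 2^{r_2}a(k)\Phi_k(s)=\sum_{\be\in S^+}\prod_pE_p(\be,s)$.
\end{theorem}

\begin{proof}
We work with formal Dirichlet series; Corollary~\ref{cor:odd} will show that
they converge absolutely for $\operatorname{Re}s>1$.

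An id\`ele class character of $\Q$ of finite order is trivial if it is trivial
on every $\Z_p^*$. By (A) and (B), therefore, $\alpha\in H$ if and only if
$\chi_\alpha$ is trivial on every $\Z_p^*$. Proposition~\ref{prop:param} now
gives $a(k)\Phi_k(s)=\sum_\chi f(\chi)^{-s}$, summed over the quadratic
characters $\chi$ of $J/k^*$ whose restriction to $U$ lies in $\bigoplus_pX_p$.

A quadratic character $\psi$ of $U$ extends to $J/k^*J^2$ if and only if it is
trivial on $U\cap k^*J^2$. The number of extensions is then
$h=[J:k^*J^2U]=|\Cl^+(k)/\Cl^+(k)^2|$, and they are all continuous because
$(k\otimes\R)^{*2}\times U$ is open. For $\be\in k^*$, the coset $\be J^2$ meets
$U$ exactly when the class of $\be$ is in $S^+$. By orthogonality, the number of
extensions of any $\psi$ is thus
\begin{equation}\label{eq:orth}
\frac h{|S^+|}\sum_{\be\in S^+}\psi(\be).
\end{equation}
To find the constant, use the exact sequences
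\begin{gather*}
1\to\Z_k^*/\Z_k^{*2}\to S\to\Cl(k)[2]\to1,\\
1\to S^+\to S\to\{\pm1\}^{r_1}\to\Cl^+(k)/\Cl^+(k)^2\to\Cl(k)/\Cl(k)^2\to1,
\end{gather*}
where a sign vector is sent to the class of a principal ideal having a generator
with those signs. The first gives $|S|=2^{r_1+r_2}|\Cl(k)/\Cl(k)^2|$, and the
second then gives $|S^+|=2^{r_2}h$. Now multiply \eqref{eq:orth} by
$f(\psi)^{-s}$ and sum over $\psi\in\bigoplus_pX_p$.
\end{proof}

\section{Study of the Groups $X_p$}\label{sec:local}

We write $p\Z_k$ as $\p_1\p_2$ (with $\deg\p_i=i$), $\p_1\p_2\p_3$,
$\p_1^2\p_2$ or $\p_1^3$ for the types $(21)$, $(111)$, $(1^21)$ and $(1^3)$.
Let $Q_p$ be the set of primes $\q\mid p$ of degree $1$ for which $p/\q$ is
squarefree. It is $\{\p_1,\p_2,\p_3\}$ for $(111)$, it is $\{\p_1\}$ for $(21)$
and $(1^21)$, and it is empty otherwise. Put
\[
w_\be(p)=\sum_{\q\in Q_p}\chi_\be(\q).
\]
Let $\pi_\q\in k_p^*$ be a uniformizer at $\q$ and $1$ at the other primes
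above $p$. Finally, let $X_p^0\subset X_p$ be the subgroup of characters with
conductor dividing $4$; it is trivial for odd $p$.

\subsection{The cosets of $X_p^0$}
For $\ga\in k_p^*$ and $u\in U_p$, define
\begin{equation}\label{eq:psi}
\psi_\ga(u)=(u,\ga\N\ga)_p=(u\N u,\ga)_p.
\end{equation}
By (A), both expressions equal $(u,\ga)_p(\N u,\N\ga)_{\Q_p}$. The first shows
that $\psi_\be$ is the restriction of $\chi_\be$ to $U_p$ when $\be\in H$. The
second shows that $\psi_\ga(\be)=(\ga,\be)_p$ when $\be\in S\cap H$. We
abbreviate $\psi_{\pi_\q}$ to $\psi_\q$, so that
\begin{equation}\label{eq:psiq}
\psi_\q(\be)=\chi_\be(\q)\quad
\text{if $\be\in S\cap H$ and $\chi_\be$ is unramified at $\q$.}
\end{equation}

\begin{lemma}\label{lem:cosets}
The homomorphism $\ga\mapsto\psi_\ga$ maps $k_p^*$ onto $X_p$ and $U_p$ onto
$X_p^0$. The characters $\psi_\q$ with $\q\in Q_p$ represent the nontrivial
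cosets of $X_p^0$, once each. Every member of $\psi_\q X_p^0$ has local
conductor $4\p$ at the primes $\p$ dividing $p/\q$, and local conductor dividing
$4$ at any other prime.
\end{lemma}

\begin{proof}
For $t\in\Z_p^*$ we have $t\N t=t^4$, so $\psi_\ga\in X_p$. By (A), any
$\psi\in X_p$ is the restriction of some $(\,\cdot\,,\ga)_p$, and then
$\psi(u)=\psi(u\N u)=\psi_\ga(u)$. By (C), we may take $\ga\in U_p$ if
$\psi\in X_p^0$, and conversely $\psi_\ga\in X_p^0$ if $\ga\in U_p$.

Let $\mfa(\psi)$ be the product of the primes occurring to an odd power in
$\mff(\psi)$. By (C), $\mfa(\psi_\ga)$ is the squarefree part of the ideal
$(\ga\N\ga)$, so $\mfa$ is a homomorphism to ideals modulo squares, with kernel
$X_p^0$. Its values are squarefree divisors of $p$ of square norm. A nontrivial
value therefore has norm $p^2$, and equals $p/\q$ for some $\q\in Q_p$. This
value is taken at $\psi_\q$, since $(\pi_\q\N\pi_\q)=(p/\q)\q^2$. The last
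assertion follows from (C).
\end{proof}

For odd $p$, the nontrivial elements of $X_p$ are thus the $\psi_\q$, and
$f(\psi_\q)=p$. With \eqref{eq:psiq} this gives all the odd Euler factors.

\begin{corollary}\label{cor:odd}
If $p$ is odd and $\be\in S\cap H$, then $E_p(\be,s)=1+w_\be(p)p^{-s}$.
\end{corollary}

\subsection{The group $X_2^0$}
From now on $\psi_\ga$ and $\psi_\q$ refer to $p=2$. If $2$ is $(1^21)$ in $k$,
the ring of integers of $k_{\p_1}$ is $\Z_2[\sqrt d]$ with $d\equiv2$ or
$3\pmod4$. Its discriminant is $4d$, so these cases are $(1^21)_0$ and
$(1^21)_4$ respectively.

\begin{lemma}\label{lem:cond}
The group $X_2^0$ has order $4$. Its nontrivial elements have conductors
$\mfc^2$, where $\mfc$ runs through the following list.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|c|c|}
\hline
(3)&(21)&(111)&(1^21)_0\text{ or }(1^3)&(1^21)_4\\
\hline
2,\ 2,\ 2&\p_2,\ 2,\ 2&\p_1\p_2,\ \p_1\p_3,\ \p_2\p_3&\p_1,\ 2,\ 2&
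\p_1,\ \p_1^2,\ \p_1^2\\
\hline
\end{array}
\]
In particular $\sum_{1\ne\psi\in X_2^0}f(\psi)^{-s}$ is the polynomial $P$ of
Table~\ref{tab}.
\end{lemma}

\begin{proof}
By (C), each conductor is $\mfc^2$ with $\mfc\mid2$. For such an ideal,
$y^2\equiv1\pmod{\mfc^2}$ is equivalent to $y\equiv1\pmod\mfc$. So
$(\Z_k/\mfc^2)^*$ has $\N\mfc$ elements of order dividing $2$, and hence
$\N\mfc$ quadratic characters. Since $\Z_2^*=\pm(1+4\Z_2)$, such a character is
in $X_2^0$ exactly when it kills $-1$. We must therefore decide when $-1$ is a
square modulo $\mfc^2$.

Let $\p\mid2$ have ramification index $e$. Then $-1\equiv1\pmod{\p^e}$. If $e$
is odd, $-1$ is not a square modulo $\p^{e+1}$, because for a unit $y$ the two
terms of $y^2+1=(y+1)^2-2y$ have different valuations, the second being $e$. If
$e=2$ and $d\equiv3\pmod4$, then $-1\equiv(\sqrt d)^2\pmod4$. If $e=2$ and
$d\equiv2\pmod 4$, then $(a+b\sqrt d)^2\equiv-1\pmod4$ is impossible, as it
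needs both $ab$ odd and $4\mid2ab$.

Thus $-1$ is a square modulo $\mfc^2$ exactly when $\mfc\mid\mfm$, where
$\mfm=1$ if $2$ is unramified, $\mfm=\p_1$ for $(1^21)_0$ and $(1^3)$, and
$\mfm=\p_1^2$ for $(1^21)_4$. The number $\nu(\mfc)$ of elements of $X_2^0$ with
conductor dividing $\mfc^2$ is $\N\mfc$ if $\mfc\mid\mfm$, and $\N\mfc/2$
otherwise. In particular $\nu(2)=4$. If $2$ is unramified, then $\nu(\mfc)=1$
when $\N\mfc\le2$ and $\nu(\mfc)=2$ when $\N\mfc=4$. For $(1^21)_0$ and $(1^3)$,
every maximal proper divisor $\mfc$ of $2$ is a multiple of $\p_1$, and
$\nu(\mfc)=\nu(\p_1)=2$. For $(1^21)_4$, we have $\nu(\p_1)=2$ and
$\nu(\p_1^2)=4$. The list follows.
\end{proof}

The next lemma gives the values of these characters with no division into
cases. It reflects the fact that $(\Z/2\Z)^2$ has only one nondegenerate
alternating pairing.

\begin{lemma}\label{lem:pair}
Let $\be\in S\cap H$ and $\psi\in X_2^0$. Then $\psi_\be\in X_2^0$, and
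$\psi(\be)=-1$ if and only if $\psi$ and $\psi_\be$ are nontrivial and distinct.
\end{lemma}

\begin{proof}
Represent $\be$ by an element of $U_2$. By Lemma~\ref{lem:cosets}, $X_2^0$
consists of the $\psi_u$ with $u\in U_2$, and by \eqref{eq:psi} we have
$\psi_u(\be)=\psi_\be(u)$. So evaluation at $\be$ is trivial on $X_2^0$ if and
only if $\psi_\be=1$. Otherwise its kernel has order $2$, and equals
$\{1,\psi_\be\}$ because
\[
\psi_\be(\be)=(\be,\be)_2=(-1,\be)_2=(-1,\N\be)_{\Q_2}=1.\qedhere
\]
\end{proof}

\subsection{Computation of $E_2(\be,s)$}

\begin{lemma}\label{lem:big}
Let $\q\in Q_2$ and $\psi\in X_2^0$. If $2$ is unramified in $k$ and $\psi$ is
unramified at $\q$, then $\psi_\q\psi$ is unramified at $\q$ and
$f(\psi_\q\psi)=8$. Otherwise $f(\psi_\q\psi)=16$.
\end{lemma}

\begin{proof}
We use the last assertion of Lemma~\ref{lem:cosets}. If $2$ ramifies in $k$, it
is $(1^21)$ and $2/\q=\p_1\p_2$, so the conductor is $4\p_1\p_2$, of norm $256$.
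Otherwise $k_\q=\Q_2$, and the $\q$-component of $\pi_\q\N\pi_\q$ is a square.
So $\psi_\q$ is unramified at $\q$, and the conductor of $\psi_\q\psi$ is
$(2/\q)^3$ or $(2/\q)^3\q^2$ according as $\psi$ is unramified or ramified
there.
\end{proof}

\begin{proposition}\label{prop:two}
For $\be\in S\cap H$, the factor $E_2(\be,s)$ is given by \eqref{eq:M}, with
$n=f(\chi_\be)$ and $w=w_\be(2)$.
\end{proposition}

\begin{proof}
As $\chi_\be$ is unramified at odd primes, $n=f(\psi_\be)$. By
Lemmas~\ref{lem:cond} and~\ref{lem:pair}, the subgroup $X_2^0$ contributes $1+P$
if $n=1$, and $1+n^{-s}-(P-n^{-s})$ if $n>1$. It remains to show that the coset
$\psi_\q X_2^0$ contributes $2\chi_\be(\q)(x^c\pm x^4)$, with the plus sign when
$n=1$ and the minus sign when $n>1$. We use Lemmas~\ref{lem:pair}
and~\ref{lem:big} together with \eqref{eq:psiq}.

If $2$ ramifies in $k$, the contribution is
$\psi_\q(\be)x^4\sum_{\psi\in X_2^0}\psi(\be)$. This is $4\chi_\be(\q)x^4$ if
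$n=1$, and $0$ otherwise.

If $2$ is unramified in $k$, Lemma~\ref{lem:cond} lets us write
$X_2^0=\{1,\theta,\eta,\theta\eta\}$ with only $1$ and $\theta$ unramified at
$\q$. The contribution is
\[
\psi_\q(\be)\bigl(1+\theta(\be)\bigr)\bigl(x^3+\eta(\be)x^4\bigr).
\]
This is $2\chi_\be(\q)(x^3+x^4)$ if $\psi_\be=1$, and $2\chi_\be(\q)(x^3-x^4)$ if
$\psi_\be=\theta$. In the other two cases it vanishes, and so does
$\chi_\be(\q)$.
\end{proof}

\section{Splitting Types and the Set $\LL_2(k)$}\label{sec:split}

In this section $\be\in H\setminus\{1\}$, $L=L_\be$ and $\chi=\chi_\be$. The
polynomial \eqref{eq:artin} determines the residue degrees above $p$ in $L$. In
a quartic field these determine the splitting type, except that $(1^31)$ and
$(1^21^2)$ both give $(1-T)^2$. Of these two, $(1^31)$ occurs exactly when the
inertia group has order divisible by $3$, that is, when $p$ is $(1^3)$ in $k$.

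\begin{proposition}\label{prop:unram}
If $\chi$ is unramified above $p$, then the types of $p$ in $k$ and $L$ form one
of the pairs with $n=1$ in Table~\ref{tab}, and $w_\be(p)=\om_L(p)$.
\end{proposition}

\begin{proof}
By (A), $\prod_{\p\mid p}\chi(\p)^{e(\p/p)}=(p,\be)_p=(p,\N\be)_{\Q_p}=1$. This
leaves the following signs for $\chi(\p_1),\chi(\p_2),\dots$, and
\eqref{eq:artin} gives the type in $L$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c||c|cc|cc|cc|c|}
\hline
p\text{ in }k&(3)&\multicolumn{2}{c|}{(21)}&\multicolumn{2}{c|}{(111)}&
\multicolumn{2}{c|}{(1^21)}&(1^3)\\
\hline
\text{signs}&+&{+}{+}&{-}{-}&{+}{+}{+}&{+}{-}{-}&{+}{+}&{-}{+}&+\\
p\text{ in }L&(31)&(211)&(4)&(1111)&(22)&(1^211)&(21^2)&(1^31)\\
w_\be(p)&0&1&-1&3&-1&1&-1&0\\
\hline
\end{array}
\]
(For $(111)$ the signs are listed up to order.) The last row is $\om_L(p)$.
\end{proof}

\begin{proposition}\label{prop:ram}
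If $\be\in S$ and $n=f(L)>1$, then the types of $2$ in $k$ and $L$, together
with $n$ and $w=w_\be(2)$, form a row of Table~\ref{tab}.
\end{proposition}

\begin{proof}
We have $\mff(\chi)=\mfc^2$ and $n=\N\mfc$, with $\mfc$ listed in
Lemma~\ref{lem:cond}; this gives the possible $n$. If $n=8$, or if $2$ is
$(1^3)$ in $k$, then $\chi$ ramifies at every prime above $2$. So $w=0$, and $2$
is $(1^4)$ in $L$ by \eqref{eq:artin}.

In the other cases exactly one prime $\mfr\mid2$ does not divide $\mfc$, and it
has degree $1$. By \eqref{eq:artin}, $2$ is $(1^21^2)$ in $L$ if $\chi(\mfr)=1$,
and $(2^2)$ if $\chi(\mfr)=-1$. If $2$ is unramified in $k$, then $\mfr\in Q_2$
and $w=\chi(\mfr)$. If $2$ is $(1^21)$, then $\mfr=\p_2\notin Q_2$ and $w=0$.

It remains to find $\chi(\p_2)$ when $2$ is $(1^21)$ and $n=2$. Since
$(2,\be)_2=1$, we have $\chi(\p_2)=(2,\be)_{\p_1}$. The conductor is $\p_1^2$,
so on units $(\,\cdot\,,\be)_{\p_1}$ is the nontrivial character of
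$(\Z_2[\sqrt d]/2)^*$, a group of order $2$. For $(1^21)_0$, the square class of
$2$ contains the unit $d/2\equiv1\pmod2$, so $\chi(\p_2)=1$. For $(1^21)_4$, it
contains the unit $(1+\sqrt d)^2/2\equiv\sqrt d\not\equiv1\pmod2$, so
$\chi(\p_2)=-1$.
\end{proof}

\begin{proposition}\label{prop:L2}
The field $L$ satisfies \eqref{eq:L2} if and only if $\be\in S$. Hence
$L\in\LL_2(k)$ if and only if $\be\in S^+$.
\end{proposition}

\begin{proof}
If $\be\in S$, then \eqref{eq:L2} holds by Proposition~\ref{prop:ram}. Suppose
that $f(L)\mid8$ and $\be\notin S$. By (C), $\be$ has even valuation at the odd
primes, so it has odd valuation at a prime above $2$, and
$\psi_\be\in X_2\setminus X_2^0$. By Lemma~\ref{lem:big}, $f(L)=8$ and $\chi$ is
unramified at some prime above $2$. Then \eqref{eq:artin} has degree at least
$2$, so $2$ is not totally ramified in $L$, and \eqref{eq:L2} fails. The second
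statement follows by Proposition~\ref{prop:param}.
\end{proof}

\begin{proposition}\label{prop:cyclic}
If $k$ is cyclic, then $\LL_2(k)=\LL(k,1)$.
\end{proposition}

\begin{proof}
Let $\be\in S^+$ have conjugates $\be',\be''\in S^+$, and suppose that
$\psi_\be\ne1$. Then $\psi_{\be'}$ and $\psi_{\be''}$ are nontrivial too. The
Hilbert symbol of two elements of $S^+$ is trivial at all odd and infinite
places, so the product formula in (B) gives
$\psi_{\be'}(\be)=\psi_{\be''}(\be)=1$. By Lemma~\ref{lem:pair}, the three
characters are equal. But then $\psi_\be=\psi_\be^3=\psi_{\N\be}=1$, a
contradiction. So $f(\chi_\be)=1$ for all $\be\in S^+$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Theorem~\ref{thm:global} and Corollary~\ref{cor:odd},
\begin{equation}\label{eq:final}
2^{r_2}\Phi_k(s)=\frac1{a(k)}\sum_{\be\in S^+}E_2(\be,s)
\prod_{p\ne2}\Bigl(1+\frac{w_\be(p)}{p^s}\Bigr).
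\end{equation}
For $\be=1$ we have $w_1(p)=|Q_p|$. Proposition~\ref{prop:two}, with $n=1$ and
$w=|Q_2|$, gives $E_2(1,s)=M_1(s)$. This is the first term in part (1).

By Propositions~\ref{prop:param} and~\ref{prop:L2}, the other $\be\in S^+$ give
each $L\in\LL_2(k)$ exactly $a(k)$ times. The character $\chi_\be$ is unramified
above every odd $p$, so $w_\be(p)=\om_L(p)$ by Proposition~\ref{prop:unram}. By
Propositions~\ref{prop:unram} and~\ref{prop:ram}, $L$ falls under a row of
Table~\ref{tab}, in which $w=w_\be(2)$. So $E_2(\be,s)=M_{2,L}(s)$ by
Proposition~\ref{prop:two}. This proves (1).

If $k$ is cyclic, then $r_2=0$, $a(k)=3$, and $Q_p$ is empty unless $p$ is
$(111)$ in $k$. Part (2) now follows from Proposition~\ref{prop:cyclic}. \qed

\section{Counting with Signatures}

The same argument gives the variant for totally real fields in
\cite[Theorem 9.1]{CT}. Let $k$ be totally real, and define $\Phi_k^+(s)$ by
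keeping only the totally real $K$ in the definition of $\Phi_k(s)$. Let
$\LL_2^*(k)$ be the set of all $L\in\FF(k)$ satisfying \eqref{eq:L2}.

\begin{theorem}
The series $4\Phi_k^+(s)$ equals the right-hand side of
Theorem~\textup{\ref{thm:main}(1)}, with $\LL_2^*(k)$ in place of $\LL_2(k)$.
\end{theorem}

\begin{proof}
We now count only the characters $\chi$ which are trivial on $(k\otimes\R)^*$.
In \eqref{eq:orth} this replaces $S^+$ by $S$ and $\Cl^+(k)$ by $\Cl(k)$, so the
constant becomes $1/8$. Since $S=\{\pm1\}\times(S\cap H)$ and $\psi(-1)=1$, we
get $4a(k)\Phi_k^+(s)=\sum_{\be\in S\cap H}\prod_pE_p(\be,s)$. The Euler factors
were computed for all $\be\in S\cap H$, and we conclude as in
Section~\ref{sec:proof}, using the first statement of
Proposition~\ref{prop:L2}.
\end{proof}

\begin{remark}
Proposition~\ref{prop:cyclic} depends on total positivity, so the fields with
$f(L)>1$ must be kept here even when $k$ is cyclic.
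\end{remark}

\section{A Numerical Example}

Formula \eqref{eq:final} can be evaluated without constructing any quartic
field. Let $k=\Q(\be)$ with $\be^3=\be+1$. This field has discriminant $-23$ and
narrow class number $1$, and $\be$ is a fundamental unit, so $S^+=\{1,\be\}$.
The character $\chi_\be$ must ramify at the inert prime $2$, so $n=8$ and
\[
2\Phi_k(s)=\Bigl(1+\frac3{8^s}\Bigr)\prod_{p\ne2}\Bigl(1+\frac{|Q_p|}{p^s}\Bigr)
+\Bigl(1-\frac1{8^s}\Bigr)\prod_{p\ne2}\Bigl(1+\frac{w_\be(p)}{p^s}\Bigr).
\]
For $p\ne2,23$, the number $w_\be(p)$ is the sum of the Legendre symbols of the
roots of $y^3-y-1$ modulo $p$. There are no roots for $p=3,13$. For
$p=5,7,11,17,19$ there is a single root, equal to $2,5,6,5,6$ respectively, and
only the last is a quadratic residue. Hence
$\Phi_k(s)=1+8^{-s}+19^{-s}+\cdots$, and the first two quartic fields with
resolvent $k$ have discriminants $-23\cdot8^2$ and $-23\cdot19^2$.

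\end{document}
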